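# Onset entropy and low-temperature structure factor of SU(N) antiferromagnetic chains at large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the SU(N) Heisenberg chain is cooled, the maximum of its structure factor at $k=\pi$ turns into a minimum. Simulations for $N\le5$ suggested that the entropy per site at which this happens grows as $0.2N$. We prove that it equals $\ln N-S_*+o(1)$, with $S_*$ a positive constant, and that the corresponding temperature has a finite nonzero limit. We also obtain the low-temperature structure factor at large $N$ in closed form. Away from $k=0$, it exceeds a plateau by a positive multiple of $(3+2\cos k)/(1-\cos k)^2$, with an amplitude fixed by one four-site correlation.

---

Alkaline-earth atoms in optical lattices realize antiferromagnets with SU(N) symmetry. Their short-range correlations have been measured [1], and spin-resolved microscopy is now available [2]. Since these experiments control the entropy [3], one would like to know how much of it must be removed before correlations specific to $N>2$ appear.

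Messio and Mila [4] studied this question for the chain by quantum Monte Carlo. They located the entropy per site $S_c$ at which the curvature of the structure factor $\tilde C(k)$ at $k=\pi$ changes sign. They found $S_c=0.58$, $0.87$ and $1.08$ for $N=3,4,5$, which they summarized as $S_c\simeq0.2N$.

Two other numerical studies bear on larger $N$. From extrapolated high-temperature series, Fukushima and Kuramoto [5] observed that the corresponding temperature $T_c\approx0.5$ seems independent of $N$, even as $N\to\infty$. Romen and Läuchli [6] reconciled the two findings, using exact diagonalization and the leading high-temperature term to argue that $\ln N-S$ depends only weakly on $N$ at these temperatures. To our knowledge, it has not been proved that the sign change survives at large $N$, and no formula is known for the structure factor well below $T_c$.

In this Letter, we prove that
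$$T_c=T_*+O(N^{-\alpha}),\qquad S_c=\ln N-S_*+O(N^{-\alpha}),\tag{1}$$
with finite positive constants $T_*$, $S_*$ and $\alpha$. The main step is the asymptotic formula
$$2\pi\tilde C(k)=\frac N{N-1}+\frac{N\,\Gamma}{N^2-1}\left[\frac{3+2\cos k}{2(1-\cos k)^2}+o(1)\right],\tag{2}$$
valid for $k\ne0$ as $T\to0$ with $N\ge T^{-3}$. Here $\Gamma=\langle(1+P_{01})(1+P_{23})\rangle>0$, and $P_{ij}$ exchanges the colors of two sites. Equation (2) is analogous to the contact relations of quantum gases and long-range spin chains [7].

***The model.—*** We set $J=k_B=1$ and $\beta=1/T$. Permutations act through the representation generated by $s_{ij}=-P_{ij}$. Up to a constant, the Hamiltonian is
$$H=\sum_ih_i,\qquad h_i=h_{i,i+1},\qquad h_{ij}=1-s_{ij}\ge0,\qquad h_{ii}=0 .$$
We work on open chains of length $L$, with partition function $Z_L$, and take $L\to\infty$ first. Constants $c,C>0$ never depend on $N$, $L$ or $\beta$.

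By SU(N) symmetry, the structure factor of Ref. [4] is
$$2\pi\tilde C(k)=\frac N{N-1}-\frac{N}{N^2-1}\,\hat c(k),\qquad \hat c(k)=\sum_{j\in\mathbb Z}c_je^{ikj},\qquad c_j=1+\frac1N-\langle h_{0j}\rangle .\tag{3}$$
We define $T_c=\sup\{T:\tilde C''(\pi)>0\}$, the first sign change on cooling, and $S_c=S(T_c)$.

***Exact results.—*** We use five known tools.

(a) The infinite chain has a unique, translation-invariant Gibbs state. Its dynamics obeys a Lieb–Robinson bound with constants independent of $N$ [8].

(b) Multiply each color configuration by $-1$ raised to its number of inversions. In this basis, $p_i=1-h_i/2$ has non-negative entries [4,9]. It annihilates equal colors, and otherwise exchanges or keeps the two colors, each with weight $1/2$.

(c) For a finite set $\Lambda$ of sites, let $M_\Lambda$ count the boxes below the first row of the Young diagram of its permutation group. We call it the magnon number. Let $\mathcal V_n(\Lambda)$ be the space of functions of $n$ distinct sites of $\Lambda$. It contains exactly the irreducible representations with $M_\Lambda\le n$.

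Magnon numbers of nested sets commute, and adding a site $x$ raises $M$ by 0 or 1. The operator $\sum_{y\in\Lambda}s_{xy}$ equals the content of the added box [10]. Below the first row this content is at most $|\Lambda|/2$, so
$$M_{\Lambda\cup x}-M_\Lambda\le\frac2{|\Lambda|}\sum_{y\in\Lambda}h_{xy}.\tag{4}$$

(d) On a ring of length $\ell$, with Hamiltonian $H^\circ$ and shift $U$, the transfer matrices $t(y)=\mathrm{tr}_0\,R_{0\ell}\cdots R_{01}$, with $R=(s+y)/(1+y)$, commute. To any fixed order on a long ring, $t(y)=U\exp\sum_ny^nQ_n$, with $Q_1=-H^\circ$. Each $Q_n$ is the sum of the translates of a fixed combination of permutations of $n+1$ consecutive sites, which vanishes in the trivial representation [11]. Hence $|\langle\phi,Q_n\phi\rangle|\le C_n\langle\phi,H^\circ\phi\rangle$.

(e) The complex-twist argument [12] gives, for $j\ne0$,
$$|c_j|\le4\min\{(2\beta)^{|j|},\,e^{-|j|/(2+2\beta)}\}.\tag{5}$$
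To see that the constants are independent of $N$, take $j>0$ and let $n_x$ project on $\lfloor N/2\rfloor$ of the colors. The operator $O=P_{0j}n_0(1-n_j)$ has norm 1, and $|\langle O\rangle|\ge|c_j|/4$ by symmetry.

Conjugate by $\exp(-\sum_x\vartheta_xn_x)$, where $\vartheta_x$ has slope $\vartheta$ on $[0,j]$ and is constant outside. This multiplies $O$ by $e^{-\vartheta j}$ and changes the Hermitian part of $H$ by at most $j(\cosh\vartheta-1)$. The inequality $\|e^X\|_1\le\mathrm{Tr}\,e^{(X+X^\dagger)/2}$ and the choice $e^\vartheta=1+1/\beta$ give (5).

***World lines.—*** By (b), the partition function has a stirring representation, similar to that of the ferromagnet [13]. Put Poisson marks of rate 2 on each bond during $[0,\beta]$, and at each mark exchange the two atoms with probability $1/2$. Then $Z_L$ is the mean number of colorings of the atoms for which the color configuration returns and no mark joins equal colors.

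Deleting marks can only increase this mean. Indeed, any product $w$ of the $p_i$ is SU(N) invariant, so
$$\mathrm{Tr}\,w(1-p_i)=\tfrac12N(N+1)\,\mathrm{Tr}\big(w\,|11\rangle\langle11|_{i,i+1}\big)\ge0.\tag{6}$$
This is a finite-$N$ counterpart of the censoring inequality of Peres, Winkler and Lacoin [14].

**Lemma 1.** *Let $\beta$ be large and $N\ge\beta^3$.*

*(i) Let $B$ be an interval with $|B|\le\beta^{1/4}$, and let $H^B$ be $H$ without the bonds that meet $B$. Then $\mathrm{Tr}\,e^{-\beta H^B}\le e^{\beta\eta/2}Z_L$, with $\eta=C\beta^{-1/2}$.*

*(ii) $\Gamma=\langle h_0h_2\rangle\ge c\beta^{-8}$.*

*(iii) For $r\ge2$, $\langle h_0h_rs_{0r}s_{1,r+1}\rangle\ge-(C/N)\langle h_0h_r\rangle$.*

*Proof.* Split the atoms into two families. Condition on the history of the family pattern and on the $n_{\rm mix}$ marks that join different families, and suppose that the pattern returns. The families are then independent chains whose marks are switched off at prescribed times. By (6), each contributes at least its own partition function. By color symmetry, each mixed mark forbids a fraction $1/N$ of the joint colorings. So we lose at most a factor 2 when $n_{\rm mix}\le N/2$.

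In both applications below, the families initially touch only near one point, and each edge of the mixed region advances at rate at most 1. Poisson tail bounds give $n_{\rm mix}\le30\beta^2\le N/2$, except with probability $Ce^{-c\beta}$.

(i) Take the two sides of a cut as families. Patterns are Young diagrams in a rectangle, whose corners are added or removed at rate 1. Addable corners outnumber removable ones by at most one. The area at time $\beta/2$ is therefore at most $\beta$ with probability at least $1/2$.

There are at most $e^{C\sqrt\beta}$ such diagrams. By reversibility and Cauchy–Schwarz, the pattern returns with probability at least $\frac14e^{-C\sqrt\beta}$. Hence $Z_{L+L'}\ge e^{-C\sqrt\beta}Z_LZ_{L'}$. Apply this at both ends of $B$, and use $Z_b\ge\binom Nb\ge(N/b)^b$ with $b=|B|$.

(ii) Take the atoms at $0,1,2,3$ as one family, all of color 1. Forbidding marks between them makes them free fermions. They return with probability
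$$\frac1{4!}\int\prod_{a<b}|e^{ik_a}-e^{ik_b}|^2\,e^{-2\beta\sum_a(1-\cos k_a)}\frac{d^4k}{(2\pi)^4}\ge c\beta^{-8}.$$
Thus $\mathrm{Prob}(1111)\ge c\beta^{-8}Z_{L-4}/Z_L\ge c\beta^{-8}N^{-4}$. Symmetry gives $\Gamma\ge4\binom{N+3}4\mathrm{Prob}(1111)$.

(iii) The range of $h_0h_r$ consists of three SU(N) representations, of dimensions $(1,3,2)\times N^4/24$ up to relative errors $O(1/N)$. Call their probabilities $q_1,q_2,q_3$. Then
$$\langle h_0h_r\rangle=4(q_1+q_2+q_3),\qquad\langle h_0h_rs_{0r}s_{1,r+1}\rangle=4(q_1-q_2+q_3).$$
Between $|11,22\rangle$ and $|22,11\rangle$, the three projectors have matrix elements $\frac16,-\frac12,\frac13$, as for two spins 1. The corresponding element of the density matrix is therefore
$$4N^{-4}\big[q_1-q_2+q_3+O\big((q_1+q_2+q_3)/N\big)\big].$$
It is non-negative by (b), because two adjacent equal colors take part in an even number of inversions. ∎

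**Lemma 2.** *The quantities $\ln N-S$ and $\hat c''(\pi)$ are jointly analytic in $\beta$ and $z=-1/N$ near every point $(\beta_0,0)$ with $\beta_0>0$.*

*Proof.* The normalized trace of a permutation is $\mathrm{tr}_z\sigma=z^{|\sigma|}$, where $|\sigma|$ is its minimal number of transpositions. Expand $Y_L=\mathrm{tr}_z\,e^{2\beta\sum p_i}$ in words $w$ in the $p_i$, and cut the chain at unused bonds. This gives
$$\sum_{L\ge0}Y_L\xi^L=\frac1{1-\sum_{n\ge1}b_n\xi^n},\qquad b_n=\sum_w\frac{(2\beta)^{|w|}}{|w|!}\,\mathrm{tr}_zw,$$
where $|w|$ is the length of $w$, and $w$ uses every bond of an $n$-site chain.

At $z=0$ all terms are non-negative, so $Y_L$ is supermultiplicative. Thus $Y_L\le\lambda^L$, where $\lambda=\lim Y_L^{1/L}$ is continuous in $\beta$. By (6) with $N\to\infty$, a bond is unused with conditional probability at least $e^{-2\beta}$, whatever the other marks. Hence
$$b_n(\beta,0)\le(1-e^{-2\beta})^{n-1}\lambda^n .$$
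The series $\sum b_n\xi^n$ therefore converges beyond $1/\lambda$ and equals 1 there. Since $b_1=1$, this root is simple and is the only one with $|\xi|\le1/\lambda$.

To pass to complex $z$, write $w=\sum_\sigma w(\sigma)\sigma$. Then $0\le w(\sigma)\le w(e)$. Indeed, if two initially adjacent atoms end in the wrong order, reversing the decision at their first common mark removes one inversion, injectively and at equal probability.

At most $\binom nk2^k\binom Xk$ permutations move $k$ sites with total displacement at most $X$, and each has $|\sigma|\ge k/2$. Taking $X=2|w|+2n$ and $\epsilon=(4|z|)^{1/4}$ gives
$$|\mathrm{tr}_zw|,\ |\mathrm{tr}_z(ws_{ij})|\le w(e)\,e^{\epsilon(3n+2|w|)}.$$
In particular, $|b_n(\beta,z)|\le e^{3\epsilon n}b_n(|\beta|e^{2\epsilon},0)$. The series thus converges uniformly near $(\beta_0,0)$, on a disc of radius larger than $1/\lambda$. By Rouché's theorem its smallest root $\xi(\beta,z)$ is analytic, and so is $\ln N-S$.

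Finally, $c_j=\langle s_{0j}-z\rangle$ receives no contribution from sites in different blocks. Hence $c_j=\sum_nb_{n,j}\xi^n/\sum_nnb_n\xi^n$, where $b_{n,j}$ is $b_n$ with $\sum_i(s_{i,i+j}-z)$ inserted in the trace. Only $n>|j|$ contributes, and the same bounds make $\sum_j j^2|c_j|$ uniformly convergent. ∎

***Dilute magnons.—*** In this section $\beta$ is large and $N\ge\beta^3$. We regard $\psi=e^{-\beta H/2}/\sqrt{Z_L}$ as a Hilbert–Schmidt vector on which operators act from the left. Put $\mathcal L\phi=H\phi-\phi H$ and $\mathcal L_B\phi=H^B\phi-\phi H$. For any operator $X$, Lemma 1(i) gives
$$\|e^{-\beta\mathcal L_B/2}X\psi\|^2\le\|X\|^2e^{\beta\eta/2}.\tag{7}$$
The spectral weight of $X\psi$ in $\mathcal L_B<-\eta$ is therefore at most $\|X\|^2e^{-\beta\eta/2}$.

Let $B_n=[1-n,n]$, $M_n=M_{B_n}$ and $R=\lfloor\beta^{1/10}\rfloor$.

**Lemma 3.** *There is $\theta>0$ such that $\mathrm{Prob}(M_R\ge m)\le2R^{-2\theta m}$ for all $m$.*

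*Proof.* We use an Agmon-type weight [15]. Put $\nu_n=M_n-M_{n-1}\in\{0,1,2\}$ and
$$A=\exp\Big(\theta\sum_{n\le R^2}\frac{M_n}n\Big),\qquad G=\sum_{n\le R^2+1}\frac{\nu_n}{n^2}.$$

A transposition in $B_n$ is a product of adjacent ones, each used at most twice. So $\|h_{xy}\phi\|\le2\sum_{|i|<n}\|h_i\phi\|$. With (4) and Cauchy–Schwarz, this gives $\nu_n\le C\sqrt n\sum_{|i|<n}(1+|i|)^{1/2}h_i$. Summing over $n$ yields the Hardy inequality
$$G\le C(H-H^B),\qquad B=B_{R^2+1}.$$

A boundary bond $h$ of $B_n$ commutes with all $M_{n'}$ with $n'\ne n$. On their joint eigenspaces, $\ln A$ varies by at most $2\theta/n$, and it is constant if $\nu_n+\nu_{n+1}=0$. Hence $\pm[A,[A,h]]\le C\theta^2n^{-2}(\nu_n+\nu_{n+1})A^2$, and
$$\langle A\psi,\mathcal LA\psi\rangle=-\tfrac12\langle[A,[A,H]]\rangle\le C\theta^2\langle A^2G\rangle .$$

On the other hand, $1\le A\le e^{2\theta R^2}$, and $x\ge-\eta-e^{-\beta(x+\eta)}$ for real $x$. So (7) gives $\langle A\psi,\mathcal L_BA\psi\rangle\ge-2\eta\langle A^2\rangle$.

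Since $\mathcal L=\mathcal L_B+H-H^B$, a small $\theta$ yields $\langle A^2G\rangle\le C\eta\langle A^2\rangle$. Now $G\ge R^{-4}$ wherever $A\neq1$, so $\langle A^2\rangle\le1+C\eta R^4\langle A^2\rangle$. As $\eta R^4\to0$, we get $\langle A^2\rangle\le2$. The claim follows from $A\ge R^{\theta M_R}$. ∎

We next describe the magnon wave functions. Let $\nabla_a$ be the forward difference in $x_a$. A *Bethe polynomial* is a function on $\mathbb Z^n$ that is polynomial on each closed chamber $x_{\pi1}\le\dots\le x_{\pi n}$ and satisfies
$$\nabla_a\nabla_bf=0\quad\text{wherever }x_a=x_b\quad(a\ne b).\tag{8}$$

Fix $m$, $D$ and an interval $\Lambda$ that is long compared with both. Call a vector *regular* if it has $M_\Lambda\le m$ and every intertwiner into $\mathcal V_n(\Lambda)$, $n\le m$, maps it to a Bethe polynomial of degree at most $D$. Regular vectors form a subspace preserved by intertwiners. They are thus the range of a fixed projector in the group algebra of $\Lambda$, and statements about them pass to the limit $L\to\infty$. We need two properties.

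(R1) *A Bethe polynomial of degree at most $D-m$, in at most $m$ variables, is regular.*

Intertwiners between the spaces $\mathcal V_n$ are spanned by maps that sum over some variables, permute the others and add dummy variables. One summation gives $\sum_{x'\in\Lambda}f(\mathbf x,x')-\sum_af(\mathbf x,x_a)$. This is polynomial on closed chambers, with degree higher by at most one. It satisfies (8), because (8) makes $f$ affine on $\{x,x+1\}^3$ in any three of its variables.

(R2) *Let $O(x_1,\dots,x_k)$ be operators labelled by distinct sites, with $\pi O(\mathbf x)\pi^{-1}=O(\pi\mathbf x)$ for all permutations $\pi$ of $\Lambda$. In a regular vector, their expectation is a polynomial of degree at most $D'=2D+2m$ on each ordering of $\mathbf x$.*

To see this, embed the subspace $M_\Lambda\le m$ in copies of $\mathcal V_m$. The kernel of $O(\mathbf x)$ depends only on which of its arguments coincide with each other and with $\mathbf x$. The expectation is thus a combination of nested sums of polynomials, over at most $2m$ variables.

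**Lemma 4.** *For every $K$ there are $m$ and $D$ such that, for every sufficiently long fixed interval $\Lambda$, $\psi$ is within $C_\Lambda\beta^{-K}$ of a regular vector.*

*Proof. Step 1: reduction to rings.* Choose $m\ge2$ with $R^{-\theta m}\le\beta^{-K}$. Put $r=\lfloor R/(2m+3)\rfloor$ and $\delta=R^{-1/2}$. For $0\le j\le m$, let $\Pi_j$ project on zero magnon number in the zone $B_{(2j+3)r}\setminus B_{(2j+1)r}$. Let $X_j=\Pi_j\prod_{i<j}(1-\Pi_i)$.

In $\mathcal V_m$ at least one zone is empty, so Lemma 3 gives $\psi=\sum_jX_j\psi+O(\beta^{-K})$. Take a smooth function $0\le u\le1$, supported in $[-1,1]$, with $u(0)=1$. Since $\mathcal L\psi=0$,
$$\psi=\sum_ju(\mathcal L/\delta)X_j\psi+O(\beta^{-K}).$$

For the $j$th term, cut out $B=B_{(2j+2)r}$ and close it into a ring. The difference $V=H-H^\circ-H^B$ consists of three bonds deep inside the zone. For $|t|\le cr$, the Lieb–Robinson bound approximates $e^{-itH}Ve^{itH}$ to within $Ce^{-cr}$ by evolution inside the zone, and the resulting operator annihilates $\Pi_j$.

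By Duhamel's formula and Fourier transformation of $u$, we may therefore replace $\mathcal L$ by $H^\circ+\mathcal L_B$. The error is smaller than any power of $R^{-1}$, because $r\delta\ge c\sqrt R$.

The operators $H^\circ$, $\mathcal L_B$ and $M_B$ commute. By (7) and Lemma 3, $X_j\psi$ has $\mathcal L_B\ge-\delta$ and $M_B\le m$ up to $O(\beta^{-K})$. So the $j$th term has $H^\circ\le2\delta$ and $M_B\le m$ to the same accuracy. It remains to treat unit vectors in the subspace $\mathcal W=\{H^\circ\le2\delta\}$ of $\mathcal V_m$, on a ring of length $cR\le\ell\le2R$.

*Step 2: a recurrence.* Moving the magnons one at a time gives $\|(U-1)\phi\|^2\le C\langle\phi,H^\circ\phi\rangle$. With (d), this shows that the first $m$ Taylor coefficients of $t(y)-1$ are $O(\sqrt\delta)$ on $\mathcal W$.

View the auxiliary space of $t(y)$ as a carrier passing along the ring. Direct multiplication shows that an empty carrier turns $(1+y)|x\rangle-y|x+1\rangle$ into $y|x\rangle+(1-y)|x+1\rangle$, and leaves empty. Start the trace just after $m$ empty sites. A carrier that arrives there full has kept its magnon across them, at a cost $O(y^m)$. Hence, when all gaps between magnons are at least 2,
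$$t(y)\prod_a(1-y\nabla_a)|\mathbf x\rangle=\prod_a\big(1+(1-y)\nabla_a\big)|\mathbf x\rangle+O(y^m).$$
This is a form of Baxter's $TQ$ relation.

Let $f(\mathbf x)$ be the projection of $|\mathbf x\rangle$ on $\mathcal W$. Put $v_k=e_k(\nabla_1,\dots,\nabla_m)f(\mathbf x)$, with $e_k$ the elementary symmetric polynomials. Then
$$\sum_{k=1}^m\big[(1-y)^k-(-y)^k\big]v_k=(t(y)-1)\sum_{k=0}^m(-y)^kv_k+O(y^m).$$
The brackets have degrees $0,\dots,m-1$, so this system can be solved by iteration. It gives $v_k=\epsilon_kv_0$. The $\epsilon_k$ are operators of norm $O(\sqrt\delta)$, independent of $\mathbf x$, which commute with each other and with $E=H^\circ|_{\mathcal W}$.

Since $\sum_k(-1)^k\nabla_a^{m-k}e_k(\nabla)=0$, we obtain
$$\chi(\nabla_a)f(\mathbf x)=0,\qquad\chi(X)=X^m+\sum_{k=1}^m(-1)^k\epsilon_kX^{m-k},\tag{9}$$
provided all gaps stay at least 2 when $x_a$ is advanced by up to $m-1$ steps.

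*Step 3: extension to all configurations.* Lift $f$ to $\mathbb Z^m$, which the walls $x_a\equiv x_b \pmod\ell$ divide into alcoves. Values on a cube of $m^m$ points determine a unique solution of (9) on $\mathbb Z^m$, and overlapping cubes deep in an alcove give the same solution. Each alcove thus has a solution $F$ equal to $f$ where all gaps are at least $3m$. Advancing one magnon with (9) extends this equality to configurations with one arbitrary gap and all others at least $8m$.

The function $f$ solves the Schrödinger equation with eigenvalue $E$. Hence $F$ solves the free equation on a large cube, and therefore everywhere. Compare the two equations at a configuration with one adjacent pair. This gives
$$F(x,x)+F(x+1,x+1)=F(x,x+1)+F'(x+1,x),\tag{10}$$
where only the pair's coordinates are shown and $F'$ belongs to the alcove across the wall.

The difference of the two sides of (10) obeys (9) in the other coordinates. By Cayley–Hamilton, it also obeys an invertible recurrence of order $m^2$ in $x$. It vanishes on a large cube, so (10) holds on the whole wall.

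Consequently, the function $\tilde f$ equal to $F$ in each alcove solves the Schrödinger equation at every configuration of the ring. The difference $d=f-\tilde f$ therefore has energy at most $2\delta\|d\|^2$. But every configuration is a bounded number of moves from one where $d=0$, so this energy is at least $c\|d\|^2$. Thus $f=\tilde f$.

*Step 4: polynomial approximation.* Within any fixed distance of its alcove, $F$ is bounded, and iterating (9) gives $\nabla_a^{mq}F=O(\delta^{q/2})$.

Let $\phi\in\mathcal W$ be a unit vector, so that $\phi(\mathbf x)=\langle f(\mathbf x),\phi\rangle$. Fix the magnons outside $\Lambda$, in one of $O(R^m)$ ways. On each ordering of the others, Newton interpolation approximates $\phi$ to $O(\delta^{q/2})$ by a polynomial of degree at most $m^2q$.

These polynomials satisfy (10) to the same accuracy. As they lie in a fixed finite-dimensional space, a correction of the same size makes (10) exact. Subtracting (10) from its mirror image shows that $F-F'$ on the wall changes sign under $x\to x+1$. Being a polynomial, it vanishes, and (10) becomes (8).

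By (R1), $\phi$ is within $C_\Lambda R^{m/2}\delta^{q/2}$ of a regular vector, with $D=m^2q+m$. It suffices to take $q$ large. ∎

***The results.—*** We first determine the shape of the structure factor.

**Theorem 1.** *As $\beta\to\infty$, uniformly in $N\ge\beta^3$, Eq. (2) holds with $\Gamma\ge c\beta^{-8}$. The term $o(1)$ and each of its $k$-derivatives tend to zero uniformly on compact subsets of $(0,2\pi)$.*

*Proof.* To control $\kappa$ derivatives, apply Lemma 4 with $K=\kappa+11$, taking $D\ge m+2$. Errors $O(\beta^{-K})$ are then $o(\Gamma)$ by Lemma 1(ii). It suffices to show that every sequence $(\beta,N)$ has a subsequence along which the claim holds.

*Step 1: a limit functional.* Let $I_n$ be the ideal of finite combinations of permutations that vanish on $\mathcal V_{n-1}(\mathbb Z)$. It contains every product of $n$ operators $h_{ab}$ on disjoint pairs. Fix an interval $\Lambda_0\supset[0,3]$ of length at least $4(D'+1)$, and let
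$$\mu=\mathrm{Prob}(M_{\Lambda_0}\ge2)\ge\Gamma/4 .$$

For distinct sites, $\langle h_{ab}h_{cd}\rangle\le4\mu$ on $\Lambda_0$. By (R2) and polynomial extrapolation, it is $O(\mu)$ on every fixed $\Lambda$. The central element $\sum h_{ab}h_{cd}$ is strictly positive on each diagram with $M_\Lambda\ge2$, since such a diagram contains $(2,2)$, $(2,1,1)$ or $(1^4)$. So $\mathrm{Prob}(M_\Lambda\ge2)=O(\mu)$.

Along a subsequence, $\Omega(X)=\lim\langle X\rangle/\mu$ therefore exists on $I_2$. It is nonzero, positive, translation invariant and stationary, and it vanishes on $I_{m+1}$.

Let $n\ge2$ be the largest index for which $\Omega\ne0$ on $I_n$. On that ideal only the component $M_\Lambda=n$ contributes. Embedding it in copies of $\mathcal V_n$ gives
$$\Omega(X)=\sum_i\langle f_i,Xf_i\rangle,\qquad X\in I_n,\tag{11}$$
with finitely many Bethe polynomials $f_i$ of degree at most $D$. Only configurations inside the support of $X$ contribute to (11). Such functionals span a finite-dimensional space, so one choice of the $f_i$ serves for all $\Lambda$.

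*Step 2: $n=2$.* Suppose that $n\ge3$, and let $X$ be a product of $n-1$ disjoint bonds $h_i$, so that $X\in I_2$. Commuting projectors $\pi_x$ satisfy $\sum\pi_x\le1+\sum_{x\ne x'}\pi_x\pi_{x'}$. Since $\Omega$ vanishes on $I_{n+1}$, we get $\sum_x\Omega(Xh_x)\le2\Omega(X)$ for any family of further disjoint bonds.

By (11), each term is a sum of squares $|\nabla_1\cdots\nabla_nf_i|^2$. A polynomial that is square-summable in its largest coordinate vanishes, so $\nabla_1\cdots\nabla_nf_i=0$ in every open chamber. It also vanishes on the walls, by (8). Each $f_i$ is then a sum of functions of $n-1$ variables, and (11) vanishes. This contradicts the choice of $n$.

*Step 3: the two-magnon function.* Symmetric and antisymmetric $f_i$ decouple, and they matter only modulo one-body functions $u(x_1)+v(x_2)$. In each symmetry class, $I_2$ realizes every finitely supported kernel orthogonal to these functions. Translation invariance and stationarity therefore imply that the shift and $H$ act on the span of the $f_i$, modulo one-body functions, by a unitary and a Hermitian matrix.

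The shift is unipotent on polynomials, so it acts as the identity. After subtracting a one-body polynomial, each $f_i$ is thus $F(|r|)$ or $\mathrm{sgn}(r)F(|r|)$, with $r=x_2-x_1$ and $F$ a polynomial.

In the symmetric case, (8) gives $F(0)=F(1)$, and $F$ matters modulo constants. In the antisymmetric case $F(0)=0$, and $F$ matters modulo $r$. In both cases $H$ acts as $-2\Delta$, where $\Delta$ is the second difference. This action is both nilpotent and diagonalizable, so it is zero. The only solutions are
$$f_+=r^2-|r|,\qquad f_-=r^3 .$$

Let $a_\pm\ge0$ be their weights in (11). Then
$$\Omega(h_0h_rs_{0r}s_{1,r+1})=8a_+-72r^2a_- .$$
By Lemma 1(iii) this is non-negative for every $r\ge2$, so $a_-=0$. Hence $a_+>0$ and $\Gamma/\mu\to8a_+$.

*Step 4: short distances.* Fix a long interval $\Lambda$ around 0, and split $\langle h_{0j}\rangle$ according to $M_\Lambda$. The component $M_\Lambda=0$ gives nothing. The component $M_\Lambda=1$ of a regular vector gives terms $|g(j)-g(0)|^2$ with $g$ polynomial, hence a single polynomial in $j$ on both sides of 0. The same applies to $f_+$, by (R1).

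Up to a polynomial of degree at most $D'$ and an error $o(\Gamma)$, $\langle h_{0j}\rangle$ therefore equals
$$\frac\Gamma8\langle f_+,h_{0j}f_+\rangle=\frac\Gamma4\sum_{y\in\Lambda\setminus\{0,j\}}\big[f_+(y)-f_+(y-j)\big]^2 .$$
Put $v=|2y-j|$. The summand is $j^2(v-1)^2$ for $v>|j|$, and $(|j|-1)^2v^2$ for $v<|j|$. Modulo polynomials in $j$, the sum is
$$-\tfrac13j^2(|j|^3-|j|)+\tfrac13|j|(|j|-1)^3(|j|-2)\equiv\tfrac23(5|j|^3+|j|).$$
Fix $p>D'$. For $|j|\le p$ we conclude that
$$\Delta^pc_j=-\frac\Gamma6\,\Delta^p\big(5|j|^3+|j|\big)+o(\Gamma).\tag{12}$$

*Step 5: long distances.* For $|j|>p$, the explicit term in (12) vanishes. Choose an interval of fixed length that contains $[j-p,j+p]$ but not 0. The family $x\mapsto h_{0x}$ satisfies the hypothesis of (R2) there. By translation invariance, $\Delta^pc_j=O(\beta^{-K})$ uniformly in $j$. Using (5) beyond $|j|=C\beta\ln\beta$ gives
$$\sum_{|j|>p}|j|^\kappa|\Delta^pc_j|=O\big(\beta^{-K}(\beta\ln\beta)^{\kappa+1}\big)=o(\Gamma).$$

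Finally, $\frac16\Delta^2(5|j|^3+|j|)=10\,\delta_{j0}+2\Delta\delta_{j0}$, whose Fourier transform is $6+4\cos k$. Transforming (12) and dividing by $(2\cos k-2)^p$ gives
$$\hat c(k)=-\Gamma\left[\frac{6+4\cos k}{(2-2\cos k)^2}+o(1)\right],$$
with $\kappa$ derivatives. By (3), this is (2). ∎

The explicit function in (2) has negative slope on $(0,\pi)$ and second derivative $3/8$ at $\pi$. Given $k_0>0$, the structure factor is therefore strictly decreasing on $[k_0,\pi]$ once $\beta$ is large and $N\ge\beta^3$. In particular, it has a strict local minimum at $\pi$.

This can be restated in terms of entropy. The Gibbs variational principle gives $\ln N-S\le2\beta$. Conversely, $M_R=0$ has probability tending to 1 by Lemma 3, against at most $1/(2R)!$ at infinite temperature. Subadditivity of entropy and monotonicity of relative entropy then give $\ln N-S\ge c\ln\beta$. Hence (2) holds whenever $\ln N-S\to\infty$ with $\ln N-S\le c'\ln N$, for some constant $c'>0$.

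We can now locate the onset.

**Theorem 2.** *There are constants $T_*,S_*,\alpha\in(0,\infty)$ for which Eq. (1) holds as $N\to\infty$.*

*Proof.* Let
$$\varphi(\beta)=\lim_{L\to\infty}L^{-1}\ln\Big[N^{-L}\,\mathrm{Tr}\,e^{-\beta\sum_i(P_{i,i+1}-1/N)}\Big].$$
This function is convex, with $\varphi(0)=0$ and $\varphi'=c_1$. Using a product of two-site Gibbs states as a trial state gives $\varphi\ge c\beta^2$ for $\beta\le1$. So $c_1\ge c\beta$ there.

By (5), $\hat c''(\pi)=2c_1+O(\beta^2)\ge c\beta$ for all $\beta\le\beta_1$, with $\beta_1>0$ independent of $N$. By Theorem 1, there is $\beta_2$ at which $\hat c''(\pi)\le-c\beta_2^{-8}$ for all $N\ge\beta_2^3$. Thus $1/T_c\in(\beta_1,\beta_2)$ for these $N$.

By Lemma 2, $\hat c''(\pi)$ is analytic near $[\beta_1,\beta_2]\times\{z=0\}$, and we have just seen that it is not identically zero at $z=0$. By the Weierstrass preparation and Puiseux theorems, its real zeros for small $z<0$ form finitely many non-crossing branches. Each is a convergent series in a fractional power of $|z|$, and the sign between consecutive branches is constant.

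So $1/T_c$ follows one branch, which gives the first half of (1). The second half follows from the analyticity of $\ln N-S$.

It remains to show that $S_*>0$. Subadditivity over pairs of sites and Pinsker's inequality give $\ln N-S\ge c_1^2/4$. Since $S$ decreases with $\beta$, evaluating this at $\beta_1$ gives $S_*\ge c\beta_1^2$. ∎

***Conclusions.—*** The maximum at $k=\pi$ gives way after a bounded amount of entropy per site has been removed, however large $N$ is. The onset entropy therefore grows as $\ln N$ with coefficient one, and the linear estimate of Ref. [4] does not extend to large $N$. This proves the behavior that Refs. [5,6] inferred numerically. Well below the onset, Eq. (2) gives the shape of the structure factor and ties its amplitude to a four-site correlation.

The proof does not give the values of $T_*$ and $S_*$, or an explicit threshold in $N$. It does not exclude further sign changes at intermediate temperatures, and it does not cover $T<N^{-1/3}$. The published data [4] correspond to $\ln N-S_c=0.52$, $0.52$ and $0.53$ for $N=3,4,5$, which suggests that (1) is already accurate for the atoms used in experiments.

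**References**

[1] S. Taie et al., Nat. Phys. **18**, 1356 (2022).

[2] C. Gas-Ferrer et al., arXiv:2603.05478.

[3] L. Bonnes, K. R. A. Hazzard, S. R. Manmana, A. M. Rey and S. Wessel, Phys. Rev. Lett. **109**, 205305 (2012).

[4] L. Messio and F. Mila, Phys. Rev. Lett. **109**, 205306 (2012); arXiv:1207.1320.

[5] N. Fukushima and Y. Kuramoto, arXiv:cond-mat/0110550.

[6] C. Romen and A. M. Läuchli, arXiv:2006.15868.

[7] M. Barth and W. Zwerger, arXiv:1101.5594; N. Sun, L. Feng and P. Zhang, arXiv:2510.23135.

[8] H. Araki, Commun. Math. Phys. **14**, 120 (1969) and **44**, 1 (1975); E. H. Lieb and D. W. Robinson, ibid. **28**, 251 (1972); B. Nachtergaele, Y. Ogata and R. Sims, J. Stat. Phys. **124**, 1 (2006).

[9] B. Frischmuth, F. Mila and M. Troyer, Phys. Rev. Lett. **82**, 835 (1999).

[10] B. E. Sagan, *The Symmetric Group* (Springer, 2001); A. Okounkov and A. Vershik, Selecta Math. **2**, 581 (1996).

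[11] B. Sutherland, Phys. Rev. B **12**, 3795 (1975); M. Lüscher, Nucl. Phys. B **117**, 475 (1976).

[12] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[13] B. Tóth, Lett. Math. Phys. **28**, 75 (1993).

[14] Y. Peres and P. Winkler, arXiv:1112.0603; H. Lacoin, arXiv:1309.3873.

[15] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
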